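# A direct proof of the Liouville–Arnol'd theorem for contact Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Liouville–Arnol'd theorem of Colombo, de León, Lainz and López-Gordón provides action-angle coordinates for integrable contact systems whose invariant submanifolds need not be compact. A short proof is given here, without symplectization, connections or averaging. The coordinates come from the inverse function theorem and one pullback identity. The trivial-bundle hypothesis is also weakened to transversality along the invariant submanifold.

**Keywords:** contact Hamiltonian system, integrable system, action-angle coordinates, Legendrian section

**MSC2020 codes:** 37J35, 37J55, 53D10, 70H06

## 1. Introduction

> *It is an error to believe that rigor in the proof is the enemy of simplicity.*
> David Hilbert, *Mathematical Problems* (1900)

A contact Hamiltonian flow rescales its Hamiltonian, and every function in involution with it, by a common factor. Hence the natural invariant sets of an integrable contact system $F=(f_0,\dots,f_n)$ are the preimages of rays. The main theorem of López-Gordón's dissertation [10, Section 12.2], obtained with Colombo, de León and Lainz [3], identifies these sets with products $\mathbb T^k\times\mathbb R^{n+1-k}$ and provides action-angle coordinates around them. The proof given there passes to the symplectization. It establishes a homogeneous Liouville–Arnol'd theorem by means of an auxiliary metric and a flat principal connection, and then projects the result back.

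The objective of this note is to prove the theorem on the contact manifold itself. The main tool is a formula for the change in the pullback of an invariant contact form when a map is displaced along the flows. This formula turns any local section into a Legendrian one, constrains the periods of the flows, and gives the normal form.

The theorem obtained has weaker hypotheses than the original one. One point of the printed statement needs correction under any proof: the neighbourhood carrying the coordinates may have to be smaller than the tubular neighbourhood given at the outset. Section 5.2 contains a counterexample showing this.

### Structure of the paper

Section 2 fixes the conventions. The theorem is stated and proven in Section 3. Section 4 discusses earlier work and the ideas taken from it. Section 5 contains two examples.

## 2. Preliminaries

All objects are smooth. Greek indices run over $0,\dots,n$ and Latin indices over $1,\dots,n$. Repeated upper and lower indices are summed.

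Let $(M,\eta)$ be a co-oriented contact manifold of dimension $2n+1$, with Reeb vector field $R$. The following facts are standard [9, Chapter V], and the signs are those of [10]. The Hamiltonian vector field $X_f$ of a function $f$ is determined by
$$\eta(X_f)=-f,\qquad \mathcal L_{X_f}\eta=-R(f)\,\eta .$$
Every vector field $X$ preserving $\ker\eta$ is the Hamiltonian vector field of $-\eta(X)$. The Jacobi bracket is
$$\{f,g\}=X_f(g)+gR(f)=-\eta([X_f,X_g]),$$
so $\{f,g\}=0$ if and only if $X_f$ and $X_g$ commute. If $\sharp\colon T^*M\to TM$ is the morphism defined by the Jacobi bivector, then $X_f=\sharp(df)-fR$. A submanifold $N$ is *coisotropic* if $\sharp$ maps the annihilator of $TN$ into $TN$.

One algebraic fact will be needed: every discrete subgroup of $\mathbb R^m$ is generated by linearly independent vectors [1, §49].

## 3. Liouville–Arnol'd theorem for contact Hamiltonian systems

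**Definition.** Following [10], $(M,\eta,F)$ is called a *completely integrable contact system* if the components of $F=(f_0,\dots,f_n)\colon M\to\mathbb R^{n+1}$ satisfy $\{f_\alpha,f_\beta\}=0$, and $\operatorname{rank}TF\ge n$ on a dense open subset.

Write $X_\alpha=X_{f_\alpha}$. When these commuting vector fields are complete, their flows define an action $\Phi\colon\mathbb R^{n+1}\times M\to M$. The words *orbit* and *invariant* refer to this action. For $\lambda\in\mathbb R^{n+1}\setminus\{0\}$, put
$$\langle\lambda\rangle_+=\{r\lambda\mid r>0\},\qquad M_{\langle\lambda\rangle_+}=F^{-1}(\langle\lambda\rangle_+),\qquad M_\lambda=F^{-1}(\lambda).$$

**Theorem 1.** *Let $(M,\eta,F)$ be a completely integrable contact system such that $X_0,\dots,X_n$ are complete. Let $N$ be a connected component of $M_{\langle\lambda\rangle_+}$, and suppose that $F$ is transverse to $\langle\lambda\rangle_+$ at every point of $N$. Then:*

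*i) $N$ is an orbit and a coisotropic submanifold. It is diffeomorphic to $\mathbb T^k\times\mathbb R^{n+1-k}$ for some $k\le n+1$. If $F$ is a submersion at every point of $N$, then $k\le n$. If, in addition, $N\cap M_\lambda$ is compact and non-empty, then $k=n$.*

*ii) On an open neighbourhood $\hat U$ of $N$ there are coordinates $(y^0,\dots,y^n,\tilde A_1,\dots,\tilde A_n)$, with $k$ of the $y^\beta$ defined modulo $1$, such that*
$$X_\alpha=\Omega_\alpha^\beta(\tilde A_1,\dots,\tilde A_n)\,\frac{\partial}{\partial y^\beta}.$$
*Thus the equations of motion of $X_\alpha$ are $\dot y^\beta=\Omega^\beta_\alpha(\tilde A)$ and $\dot{\tilde A}_i=0$.*

*iii) There is a nowhere-vanishing function $A_0$ on $\hat U$ with $\eta/A_0=dy^0-\tilde A_i\,dy^i$.*

*iv) If all the orbits meeting some neighbourhood of $N$ are diffeomorphic to $N$, then $\hat U$ can be chosen invariant. The coordinates then identify it with the product of $\mathbb T^k\times\mathbb R^{n+1-k}$ and an open subset of $\mathbb R^n$.*

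The hypothesis made in [10] is a particular case.

**Corollary 2.** *Let $(M,\eta,F)$ be a completely integrable contact system such that $X_0,\dots,X_n$ are complete. Let $U$ be an open neighbourhood of $M_{\langle\lambda\rangle_+}$ such that $F|_U\colon U\to V$ is a trivial bundle over an open set $V\subseteq\mathbb R^{n+1}\setminus\{0\}$. Then i)–iii) hold for every component $N$ of $M_{\langle\lambda\rangle_+}$, with $\hat U\subseteq U$ and $k\le n$, and with $k=n$ if $N\cap M_\lambda$ is compact and non-empty. If $U$ is invariant, the conclusion of iv) holds as well.*

In [10], $M_{\langle\lambda\rangle_+}$ is tacitly connected and $M_\lambda$ is tacitly non-empty. The corollary therefore contains all the assertions made there, with the necessary passage from $U$ to $\hat U$. Theorem 1 also covers systems such as those with $f_0=1$, for which $F$ is nowhere a submersion.

Two lemmas precede the proof. A constant invertible linear change of the integrals affects neither the hypotheses nor the conclusions, so assume that $\lambda=(1,0,\dots,0)$. On the open set $W=\{f_0>0\}$, define
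$$\zeta=-\frac{\eta}{f_0},\qquad a_\alpha=\frac{f_\alpha}{f_0},\qquad a=(a_1,\dots,a_n)\colon W\to\mathbb R^n .$$
Then $M_{\langle\lambda\rangle_+}=a^{-1}(0)$, and transversality means that $a$ is a submersion at each point of $N$. Points of $\mathbb R^n$ are written $u=(u_1,\dots,u_n)$, with the convention $u_0=1$.

**Lemma 3.** *The set $W$, the form $\zeta$ and the functions $a_\alpha$ are invariant. For any manifold $Z$ and any maps $g\colon Z\to\mathbb R^{n+1}$ and $s\colon Z\to W$,*
$$\Phi(g,s)^*\zeta=s^*\zeta+(a_\alpha\circ s)\,dg^\alpha. \tag{1}$$

*Proof.* By involution, $X_\alpha(f_\beta)=-R(f_\alpha)f_\beta$. Along an integral curve, $f_0$ therefore solves a homogeneous linear equation and keeps its sign, so $W$ is invariant. Since $\mathcal L_{X_\alpha}\eta=-R(f_\alpha)\eta$ has the same factor, the quotients $\zeta$ and $a_\beta$ are invariant. Together with $\zeta(X_\alpha)=a_\alpha$, this gives $\Phi^*\zeta=\zeta+a_\alpha\,dt^\alpha$ on $\mathbb R^{n+1}\times W$. Pulling back by $(g,s)$ yields (1). ∎

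**Lemma 4.** *For each $x\in N$ there are an open ball $D\subseteq\mathbb R^n$ centred at $0$ and a section $\sigma\colon D\to W$ of $a$ such that $\sigma^*\zeta=0$ and $\sigma(0)$ lies in the orbit of $x$. The map*
$$\Psi\colon\mathbb R^{n+1}\times D\to W,\qquad \Psi(t,u)=\Phi(t,\sigma(u)),$$
*is a local diffeomorphism, and $a(\Psi(t,u))=u$.*

*Proof.* Take any local section $s$ of $a$ with $s(0)=x$, and write $s^*\zeta=b^i\,du_i$. Put
$$g=(-u_ib^i,\,b^1,\dots,b^n),\qquad \sigma=\Phi(g,s).$$
The invariance of $a$ shows that $\sigma$ is a section and that $a(\Psi(t,u))=u$. By (1),
$$\sigma^*\zeta=b^i\,du_i-d(u_ib^i)+u_i\,db^i=0 .$$
By (1) again, $\Psi^*\zeta=dt^0+u_i\,dt^i$, which is a contact form. Hence $\Psi$ pulls the volume form $\zeta\wedge(d\zeta)^n$ back to a volume form, and so it is a local diffeomorphism. ∎

*Proof of Theorem 1.*

**Step 1: the invariant submanifold.** Apply Lemma 4 at a point $x\in N$. The orbit of $x$ is connected and equals $\operatorname{Im}\Psi\cap a^{-1}(0)$, so it is an open subset of $N$. The orbits partition the connected set $N$, so $N$ is a single orbit.

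Fix $\sigma$ and $\Psi$ from now on. The set $N$ is a regular level set of $a$ in the open set $\operatorname{Im}\Psi$, and $\Psi(\cdot,0)\colon\mathbb R^{n+1}\to N$ is a surjective local diffeomorphism. Thus the isotropy group $\Gamma$ of $\sigma(0)$ is discrete, say of rank $k$, and
$$N\cong\mathbb R^{n+1}/\Gamma\cong\mathbb T^k\times\mathbb R^{n+1-k}.$$
The annihilator of $TN$ is spanned by $df_1,\dots,df_n$. On $N$ one has $f_i=0$, so $\sharp(df_i)=X_i$, which is tangent to $N$. Hence $N$ is coisotropic.

Suppose that $F$ is a submersion at every point of $N$. Then $f_0|_N$ has no critical points, so $N$ is not compact and $k\le n$.

Suppose also that $N\cap M_\lambda=N\cap\{f_0=1\}$ is compact and non-empty. It then lies in $\mathbb T^k\times B$ for some closed ball $B\subset\mathbb R^{n+1-k}$. If $k<n$, the complement of $\mathbb T^k\times B$ is connected, and $f_0-1$ has constant sign on it. One of the non-empty sets $N\cap\{f_0\le1\}$ and $N\cap\{f_0\ge1\}$ is then compact. So $f_0|_N$ attains a global extremum, a contradiction. This proves i).

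**Step 2: the periods.** Choose a basis $\bar e_0,\dots,\bar e_n$ of $\mathbb R^{n+1}$ and a set $J$ of $k$ indices such that the $\bar e_\beta$ with $\beta\in J$ generate $\Gamma$. Number the basis so that the component $\bar e_0^{\,0}$ is non-zero.

For $\beta\in J$ one has $\Psi(\bar e_\beta,0)=\sigma(0)$. Compose $\sigma$ with the local inverse of $\Psi$ that takes $\sigma(0)$ to $(\bar e_\beta,0)$. After shrinking $D$, this gives a smooth map $u\mapsto(e_\beta(u),u)$ with $e_\beta(0)=\bar e_\beta$ and
$$\Phi(e_\beta(u),\sigma(u))=\sigma(u). \tag{2}$$
Pulling $\zeta$ back by both sides and using (1) yields
$$u_\alpha\,de_\beta^\alpha=0. \tag{3}$$
For $\beta\notin J$, put $e_\beta(u)=\bar e_\beta$, so that (3) holds for every $\beta$.

Define $I_\beta(u)=u_\alpha e_\beta^\alpha(u)$, and note that $I_0(0)=\bar e_0^{\,0}\ne0$. Shrink $D$ so that the $e_\beta(u)$ form a basis and $I_0(u)\neq0$ for all $u\in D$.

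**Step 3: the normal form.** Let $G\cong\mathbb T^k\times\mathbb R^{n+1-k}$ be the quotient of $\mathbb R^{n+1}$ in which the coordinates $y^\beta$ with $\beta\in J$ are taken modulo $1$. By (2), the map
$$\Theta\colon G\times D\to W,\qquad \Theta(y,u)=\Psi\big(y^\beta e_\beta(u),u\big),$$
is well defined. It is a local diffeomorphism, and it maps $G\times\{0\}$ bijectively onto $N$. By (1) and (3),
$$\Theta^*\zeta=u_\alpha\,d\big(y^\beta e^\alpha_\beta\big)=I_\beta\,dy^\beta=I_0\big(dy^0-\tilde A_i\,dy^i\big),\qquad \tilde A_i=-\frac{I_i}{I_0}. \tag{4}$$
Since this is a contact form, $d\tilde A_1\wedge\dots\wedge d\tilde A_n$ vanishes nowhere. After shrinking $D$, the functions $\tilde A_i$ are therefore coordinates on $D$.

The tangent map of $\Theta$ sends $\partial/\partial y^\beta$ to $e_\beta^\alpha X_\alpha$. Let $(\Omega^\beta_\alpha)$ be the inverse of the matrix $(e^\alpha_\beta)$, and let $A_0=-f_0\,(I_0\circ a)$. Then the formulas in ii) and iii) hold on the image of any open set on which $\Theta$ is injective.

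**Step 4: injectivity.** If $\Theta(y,u)=\Theta(y',u')$, then $u=u'$ and $\Theta(y-y',u)=\Theta(0,u)$. Consider the set of extra periods,
$$E=\{(z,u)\in G\times D\mid z\ne0,\ \Theta(z,u)=\Theta(0,u)\}.$$
Since $\Theta$ is locally injective, $E$ cannot accumulate at $\{0\}\times D$, and so it is closed. It does not meet $G\times\{0\}$.

Let $|z|$ be the distance from $z$ to $0$ in the standard flat metric of $G$, and put
$$\rho(u)=\inf\{|z|\mid(z,u)\in E\},\qquad\inf\emptyset=\infty .$$
Then $\rho(0)=\infty$. The function $\rho$ is lower semicontinuous, because $E$ is closed and closed balls in $G$ are compact. Hence
$$Q=\{(y,u)\in G\times D\mid 2|y|<\rho(u)\}$$
is an open neighbourhood of $G\times\{0\}$. Any two points $(y,u),(y',u)\in Q$ satisfy $|y-y'|<\rho(u)$, so $\Theta$ is injective on $Q$. This proves ii) and iii), with $\hat U=\Theta(Q)$.

Finally, assume the hypothesis of iv). The isotropy group of $\sigma(u)$ is discrete and isomorphic to the fundamental group of its orbit, so it has rank $k$ for small $u$. It contains the $k$ independent vectors $e_\beta(u)$, $\beta\in J$, and therefore lies in their real span. Thus $(z,u)\in E$ forces $z$ to lie in the factor $\mathbb T^k$, where $|z|\le\sqrt k$. But $\rho>\sqrt k$ near $0$. After shrinking $D$, the set $E$ is empty and $Q=G\times D$. This proves iv). ∎

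*Proof of Corollary 2.* The map $F|_U$ is a submersion, so it is transverse to every ray. Apply Theorem 1 and intersect $\hat U$ with $U$.

Suppose now that $U$ is invariant, and identify it with $V\times P$ by a trivialization. The components of the preimages of rays in $U$ are the sets $I\times P'$, where $I$ is a component of the intersection of a ray with $V$, and $P'$ is a component of $P$. By i), applied to the system restricted to $U$, these sets are the orbits. If $N=I\times P'$, every orbit in the neighbourhood $V\times P'$ is diffeomorphic to $\mathbb R\times P'\cong N$. So iv) applies. Intersecting with the invariant set $U$ preserves the product form. ∎

**Remark 5 (Construction of action-angle coordinates).** The proof gives the following procedure.

i) Take a local section of $a$ and correct it by the explicit displacement $g$ of Lemma 4.

ii) Solve (2) for the periods, and complete them to a basis with constant vectors.

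iii) Obtain the angles of a point $x$ by solving $x=\Theta(y,a(x))$.

iv) Put $A_\beta=-f_\alpha\,(e_\beta^\alpha\circ a)$. By (4), $\eta=A_\beta\,dy^\beta$ and $\tilde A_i=-A_i/A_0$.

## 4. Other approaches to action-angle coordinates

Several ingredients of the proof have appeared before.

- Flowing out a local section and continuing its periods is the classical symplectic method; see Arnol'd [1] and Duistermaat [4]. Equation (3) is the contact counterpart of the closedness of the period one-forms in [4]. Fiorani, Giachetta and Sardanashvily [5] treat non-compact symplectic leaves under a triviality hypothesis.

- Banyaga and Molino [2] and Jovanović [6] construct contact action-angle coordinates around tori. Dividing the contact form by one of the Hamiltonians to make it invariant comes from these works; see also Khesin and Tabachnikov [8]. The displacement in Lemma 4 corresponds to the translation of the angles made at the end of the proof in [6].

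- Jovanović [7] uses this division, in the language of line bundles, to bring dissipative systems into the framework of [6]. He obtains a statement analogous to that of [3], and this is the closest earlier treatment without symplectization.

- Zung [12] derives contact normal forms around tori from a general conservation property of Liouville torus actions, which he proves by averaging and a filtration of tensor fields.

- Salazar and Sepe [11] study compact fibres by means of period lattices in a first jet bundle. In their language, (3) says that each period is the 1-jet of a function.

The simplification here lies in the order of the steps. In [6] and [12] the angles are built first, and the torus action must then be shown to preserve the contact structure. Here the section is made Legendrian first. Identity (1) then gives the independence of the flows and the normal form by substitution, and compactness plays no role.

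## 5. Examples

### 5.1. A system with non-compact orbits

Consider the system of [10, Chapter 12], with $\eta=dz-p\,dq$, $f_0=z$ and $f_1=p$, and take $\lambda=(1,0)$. Then $X_0=-p\,\partial_p-z\,\partial_z$, $X_1=\partial_q$, $W=\{z>0\}$ and $a=p/z$.

In the coordinates $(q,p,z)$, the section $\sigma(u)=(0,u,1)$ is already Legendrian, and there are no non-zero periods. Therefore
$$\Theta(y,u)=\big(y^1,\,ue^{-y^0},\,e^{-y^0}\big),$$
which gives $y^0=-\log z$, $y^1=q$, $\tilde A_1=-p/z$ and $A_0=-z$.

### 5.2. The neighbourhood may have to be shrunk

Let $M=\mathbb R/\mathbb Z\times\mathbb R\times(-3\pi/4,3\pi/4)$, with coordinates $(q,z,\vartheta)$, and put
$$\eta=-e^z(\cos\vartheta\,dq+\sin\vartheta\,dz),\qquad F=e^z(\cos\vartheta,\sin\vartheta).$$
The vector fields $X_0=\partial_q$ and $X_1=\partial_z$ are complete and commute. The map $F$ is a trivial circle bundle over an open sector. For $\lambda=(1,0)$, the whole of $U=M$ is an invariant tubular neighbourhood of $M_{\langle\lambda\rangle_+}=\{\vartheta=0\}$. Thus all the hypotheses of [10] are satisfied.

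Suppose that ii) and iii) held on all of $U$. Then $\tilde A_1$ would be a function of $\vartheta$ alone, and strictly monotone because it is a coordinate. The function $c^\beta=dy^\beta(X_0)=\Omega_0^\beta(\tilde A_1)$ is constant on each $q$-circle, so it equals the integral of the closed form $dy^\beta$ over that circle. These circles are homologous, so $c^0$ and $c^1$ are constants. They are not both zero, since $X_0\neq0$. Hence
$$-e^z\cos\vartheta=\eta(X_0)=A_0\,(c^0-c^1\tilde A_1)$$
would vanish for at most one value of $\vartheta$. However, it vanishes at both $\vartheta=\pi/2$ and $\vartheta=-\pi/2$. So one cannot require $\hat U=U$ in Corollary 2.
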